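\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Generic vanishing of Koszul cohomology via gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Wang's criterion for the vanishing of $K_{p,1}$ or $K_{p-1,2}$ to pass from a general $g^r_d$ in genus $g$ to a general $g^r_{d+1}$ in genus $g+1$. His hypothesis is read as a gluing condition: it lets a preimage of a Koszul cycle on the curve be glued to a preimage on a secant line. The proof needs neither obstruction classes nor the duality theorem for Koszul cohomology.
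\end{abstract}

\maketitle

\section{Introduction.}

This paper gives a short proof of a theorem of J.~Wang \cite{W1} on the syzygies of general curves in $\PP^r$. We work over $\mathbb{C}$. A $g^r_d$ will be a base point free line bundle $L$ of degree $d$ with $h^0(L)=r+1\ge2$. For such a bundle on a smooth curve $X$, put $V=H^0(X,L)$ and consider
\begin{gather*}
d_{p,q}:\wedge^pV\otimes H^0(L^q)\longrightarrow\wedge^{p-1}V\otimes H^0(L^{q+1}),\\
v_1\wedge\dots\wedge v_p\otimes\sigma\longmapsto\sum_i(-1)^iv_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_p\otimes v_i\sigma .
\end{gather*}
The Koszul cohomology groups are $K_{p,q}(X,L)=\Ker d_{p,q}/\Im d_{p+1,q-1}$. Their dimensions $k_{p,q}$ are the graded Betti numbers of the section ring of $L$.

Assume $0\le(r+1)(g-d+r)\le g$. The space $\cG^r_{g,d}$ of genus $g$ curves with a linear series of degree $d$ and dimension $r$ then has exactly one component dominating $\mathcal{M}_g$. As in \cite{W1}, a \emph{general pair} is a general point of this component.

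\begin{prob}[Green \cite{Gr}]
Find $k_{p,q}(X,L)$ for a general pair $(X,L)$.
\end{prob}

The groups $K_{1,1}$ and $K_{0,2}$ are the kernel and cokernel of
\begin{equation}\label{mult}
\mu:\Sym^2H^0(X,L)\longrightarrow H^0(X,L^2).
\end{equation}
The Maximal Rank Conjecture for quadrics says that one of them is zero. It is now a theorem; see \cite{B}, \cite{JP}, and \cite{L} for hypersurfaces of every degree. For higher syzygies, Voisin \cite{V1}, \cite{V2} settled the case $L=K_X$. None of these results is used below.

Fix $1\le p\le r$. Following Wang, say that $\mathbf{GV}(p)^r_{g,d}$ holds if $K_{p,1}$ or $K_{p-1,2}$ vanishes for a general pair in $\cG^r_{g,d}$. His main theorem is an inductive step for this property.

\begin{theorem}[Wang]\label{main}
Let $(C,L')$ and $(X,L)$ be general pairs in $\cG^r_{g,d}$ and $\cG^r_{g+1,d+1}$ respectively, and let $M_{L'}=\Ker(H^0(L')\otimes\cO_C\to L')$.
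\begin{enumerate}
\item[(a)] If $K_{p,1}(C,L')=0$, then $K_{p,1}(X,L)=0$.
\item[(b)] Suppose that $K_{p-1,2}(C,L')=0$ and that
\begin{equation}\label{cond}
h^0(C,\wedge^{r-p}M_{L'}\otimes K_C)=h^0(C,\wedge^{r-p}M_{L'}\otimes K_C(D))
\end{equation}
for some effective divisor $D$ of degree two. Then $K_{p-1,2}(X,L)=0$.
\end{enumerate}
In particular, under \eqref{cond}, $\mathbf{GV}(p)^r_{g,d}$ implies $\mathbf{GV}(p)^r_{g+1,d+1}$.
\end{theorem}

The case $D=2u$ is \cite[Theorem 1.3]{W1}, where $(X,L)$ appears as a member $(X_t,L_t)$ of a degenerating family of general pairs. The case $D=u+v$ is \cite[Theorem 1.5]{W2}. For $p=1$ the extra condition can be dropped.

\begin{theorem}[Wang]\label{quadrics}
If \eqref{mult} has maximal rank for a general pair in $\cG^r_{g,d}$, then it has maximal rank for a general pair in $\cG^r_{g+1,d+1}$.
\end{theorem}

This is \cite[Theorem 0.4]{W2}. It contains \cite[Theorem 1.4]{W1}, which has a further hypothesis on the tangential variety of the curve.

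We know of two earlier proofs of Theorem \ref{main}. The first \cite[Sections 3--5]{W1}, for $D=2u$, attaches an elliptic tail to $C$ and finds the Koszul classes created by the tail. It then differentiates the Koszul complex along a smoothing and shows that the resulting obstruction classes are independent. The second \cite[Section 1]{W2} is much shorter and is the closest to ours. It attaches a line to $C$ at two points, passes by Green's duality theorem to the Koszul complex with coefficients in the dualizing sheaf, and computes the terms and the cohomology of that complex on the nodal curve. The smoothing and the semicontinuity of this cohomology are left implicit there. Both papers need a further dimension count to reach the statement on quadrics.

We use the nodal curve of \cite{W2}, but we do not dualize the complex. A Koszul cycle on this curve is a boundary on $C$ by assumption, and it is always a boundary on the line. Condition \eqref{cond} says that the preimage on $C$ can be moved freely at the two nodes, so the two preimages can be glued. This argument (Proposition \ref{glue}) replaces the obstruction calculus of \cite{W1}, and it replaces Green's duality and all computations with the dualizing sheaf in \cite{W2}. For quadrics, the dimension count disappears as well.

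The other ingredients are standard, and we include their proofs. The description of Koszul groups by kernel bundles is due to Green and Lazarsfeld; see \cite{AN} and, for the form used here, \cite{F}. Attaching lines is a classical device in maximal rank problems \cite{BE}. Smoothing arguments like ours go back to Sernesi \cite{S}; see also the survey \cite{Vo}.

Section 2 writes the two Koszul groups as the kernel and cokernel of one map. Theorem \ref{main} is proved in Section 3 and Theorem \ref{quadrics} in Section 4. The appendix, on which neither proof depends, shows that in the elliptic tail degeneration of \cite{W1} the fibers need not be general.

\section{Koszul cohomology of curves in $\PP^r$}

Let $V=H^0(\PP^r,\cO(1))$ and $M=\Ker(V\otimes\cO\to\cO(1))$. The Koszul complex of sheaves on $\PP^r$ is exact, and the kernel of its differential $\delta$ on $\wedge^iV\otimes\cO(j)$ is $(\wedge^iM)(j)$. In particular, there is an exact sequence of vector bundles
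\begin{equation}\label{seq}
0\longrightarrow F\longrightarrow\wedge^pV\otimes\cO(1)\stackrel{\delta}{\longrightarrow}G\longrightarrow0,
\end{equation}
where $F=(\wedge^pM)(1)$ and $G=(\wedge^{p-1}M)(2)$. These sequences are locally split, so they stay exact after any pullback.

By a \emph{curve in $\PP^r$} we mean a connected projective curve $X$, smooth or nodal, with a morphism to $\PP^r$ which need not be an embedding. A bundle on $\PP^r$ and its pullback to $X$ are denoted by the same letter. We call $X$ \emph{linearly normal} if $V\to H^0(X,\cO(1))$ is bijective.

Put $S=(\wedge^pV\otimes V)/\delta(\wedge^{p+1}V)$. For every curve $X$ in $\PP^r$, the map $\delta$ induces
\[
\mu_X:S\longrightarrow H^0(X,G).
\]
If $X$ is smooth and linearly normal and $L=\cO_X(1)$, then $H^0(X,G)=\Ker d_{p-1,2}$, and $\mu_X$ is induced by $d_{p,1}$. So by definition
\begin{equation}\label{kercoker}
K_{p,1}(X,L)=\Ker\mu_X,\qquad K_{p-1,2}(X,L)=\Coker\mu_X .
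\end{equation}
For $p=1$, the map $\mu_X$ is \eqref{mult} up to sign.

\begin{lemma}\label{open}
In a flat projective family $\{X_b\}_{b\in B}$ of curves in $\PP^r$, each of the following conditions is open: $\mu_{X_b}$ is injective; $\mu_{X_b}$ is surjective; $X_b$ is linearly normal.
\end{lemma}

\begin{proof}
Flat morphisms are open, so the pairs $(b,s)\in B\times S$ for which $\mu_{X_b}(s)$ is nonzero at some point of $X_b$ form an open set. The curves are reduced, so the complement has fiber $\Ker\mu_{X_b}$ over $b$. Thus $\dim\Ker\mu_{X_b}$ is upper semicontinuous. Since $h^0(X_b,G)$ is upper semicontinuous too, so is $\dim\Coker\mu_{X_b}$. The same argument applies to $V\to H^0(X_b,\cO(1))$.
\end{proof}

\section{Gluing on the central fiber}

Let $(C,L')$ be a general pair in $\cG^r_{g,d}$, viewed as a linearly normal curve in $\PP^r$. Take points $x,y\in C$ with distinct images, and let $\ell$ be the line through these images. Let
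\[
Y=C\cup\ell
\]
be the nodal curve obtained by gluing $C$ to $\ell$ at $x$ and $y$, and nowhere else. It is a curve in $\PP^r$ of genus $g+1$ and degree $d+1$. A section of $\cO_\ell(1)$ with two zeros vanishes, so $H^0(Y,\cO(1))$ injects into $H^0(C,\cO(1))=V$. Hence $Y$ is linearly normal. Splitting off from $V$ the linear forms that vanish on $\ell$ gives
\begin{equation}\label{split}
M|_\ell\cong\cO_\ell^{\,r-1}\oplus\cO_\ell(-1).
\end{equation}

\begin{prop}\label{glue}
If $\mu_C$ and the evaluation map $H^0(C,F)\to F|_x\oplus F|_y$ are surjective, then $\mu_Y$ is surjective.
\end{prop}

\begin{proof}
Let $s\in H^0(Y,G)$. We lift $s$ through $\delta$ in \eqref{seq}. It has a lift $a$ on $C$, because $\mu_C$ is surjective. It has a lift $b$ on $\ell$, because $H^1(\ell,F)=0$ by \eqref{split}. At $x$ and $y$ the difference $b-a$ lies in the fiber of $\Ker\delta=F$. Choose $c\in H^0(C,F)$ with these two values. Then $a+c$ and $b$ agree at the nodes, so they glue to a lift of $s$ in $\wedge^pV\otimes H^0(Y,\cO(1))=\wedge^pV\otimes V$.
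\end{proof}

To pass from $Y$ to a general pair, we use two classical facts. Let $T=M^\vee(1)$ be the tangent bundle of $\PP^r$.
\begin{enumerate}
\item[i)] (Gieseker--Petri \cite{G}.) For a line bundle $L'$ on a general curve $C$, the product map $H^0(L')\otimes H^0(K_C\otimes L'^{-1})\to H^0(K_C)$ is injective.
\item[ii)] (\cite[Theorem II.1.7]{K}.) Let $Y$ be a fiber of a flat projective family $\mathcal{Y}\to B$ of nodal curves. If $f:Y\to\PP^r$ satisfies $H^1(Y,f^*T)=0$, then the scheme $\Hom_B(\mathcal{Y},\PP^r\times B)$ is smooth over $B$ at $[f]$.
\end{enumerate}

\begin{lemma}\label{smooth}
Let $(X,L)$ be a general pair in $\cG^r_{g+1,d+1}$. If $\mu_Y$ is injective, then $K_{p,1}(X,L)=0$. If $\mu_Y$ is surjective, then $K_{p-1,2}(X,L)=0$.
\end{lemma}

\begin{proof}
The Serre dual of $H^1(C,T)$ is $H^0(C,M\otimes K_C\otimes L'^{-1})$. This is the kernel of the map in i), so it is zero. By \eqref{split}, $T|_\ell(-x-y)\cong\cO_\ell(-1)^{r-1}\oplus\cO_\ell$ has no $H^1$ either. The sequence
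\[
0\longrightarrow T|_\ell(-x-y)\longrightarrow T|_Y\longrightarrow T|_C\longrightarrow0
\]
gives $H^1(Y,T)=0$.

Mark $n$ points on $Y$ to make it stable, and let $\mathcal{Y}\to B$ be the universal curve over an \'etale chart of $\overline{\mathcal{M}}_{g+1,n}$ at this point. By ii), $Y$ belongs to an irreducible family of curves in $\PP^r$ whose smooth members dominate $\mathcal{M}_{g+1}$. By Lemma \ref{open}, a general member $X'$ is linearly normal, and $\mu_{X'}$ is injective (resp.\ surjective) if $\mu_Y$ is. The pair $(X',\cO(1))$ lies in the dominating component of $\cG^r_{g+1,d+1}$. Applying Lemma \ref{open} on that component, after a local choice of basis for the linear series, gives the same property for $\mu_X$. Now use \eqref{kercoker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The map $\mu_C$ is injective and factors through $\mu_Y$. So $\mu_Y$ is injective, and Lemma \ref{smooth} applies.

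(b) Since $\wedge^rM\cong\cO(-1)$, we have $F^\vee|_C\cong\wedge^{r-p}M_{L'}$. Take $x,y\in C$ general. Then
\[
h^0(C,F^\vee\otimes K_C)\le h^0(C,F^\vee\otimes K_C(x+y))\le h^0(C,F^\vee\otimes K_C(D)),
\]
the second inequality by semicontinuity on $C\times C$. By \eqref{cond} both are equalities, so $h^1(C,F)=h^1(C,F(-x-y))$ by Serre duality. Hence the first arrow of the exact sequence
\[
H^0(C,F)\to F|_x\oplus F|_y\to H^1(C,F(-x-y))\to H^1(C,F)\to0
\]
is surjective. So is $\mu_C$, by \eqref{kercoker}. Proposition \ref{glue} and Lemma \ref{smooth} finish the proof.
\end{proof}

\section{An application to the Maximal Rank Conjecture}

Here $p=1$, so $S=\Sym^2V$ and $G=\cO(2)$. As in \cite[Lemma 2.2]{W2}, the point is that no quadric contains every secant line of $C$.

\begin{proof}[Proof of Theorem \ref{quadrics}]
If $\mu_C$ is injective, use Theorem \ref{main}(a). Otherwise $\mu_C$ is surjective and some quadric $Q\ne0$ vanishes on $C$. Since $C$ spans $\PP^r$, the bilinear form of $Q$ is nonzero on some pair of points $x,y\in C$. These points have distinct images, and $Q$ does not vanish on the line $\ell$ through them.

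Form $Y=C\cup\ell$. The sections of $\cO_Y(2)$ that vanish on $C$ make up the one-dimensional space $H^0(\ell,\cO_\ell(2)(-x-y))$, which is therefore spanned by $\mu_Y(Q)$. As $\mu_C$ is surjective, so is $\mu_Y$, and Lemma \ref{smooth} applies.
\end{proof}

\section{Appendix}

We record a separate argument for the degeneration of \cite{W1}. It uses Green's duality, but it makes no generality assumption.

Let $L'$ be any $g^r_d$ on any smooth curve $C$. Let $X_0$ be the union of $C$ and an elliptic curve $E$ meeting at a node $u$. Let $L_0$ restrict to $L'$ on $C$ and to $\cO_E(v)$ on $E$, where $v\ne u$. Let $(\cX,\cL)$ be a flat projective family over a smooth pointed curve $(\Delta,0)$ with central fiber $(X_0,L_0)$. Assume that for $t\neq0$ the fiber $X_t$ is smooth and $L_t$ is a $g^r_{d+1}$.

\begin{prop}
For all $t\ne0$ near $0$, statements (a) and (b) of Theorem \ref{main} hold with $(X,L)=(X_t,L_t)$ and $D=2u$.
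\end{prop}

\begin{proof}
For a $g^r_d$ $L$ and a line bundle $N$ on a smooth curve, consider the Koszul differential
\begin{equation}\label{kos}
\wedge^mH^0(L)\otimes H^0(N)\longrightarrow\wedge^{m-1}H^0(L)\otimes H^0(N\otimes L).
\end{equation}
Its kernel is $H^0(\wedge^mM_L\otimes N)$; call the dimension $z_m(N)$. Green's duality theorem \cite[Section 2.c]{Gr} says that $K_{p-1,2}$ is dual to the cohomology of these maps at $\wedge^{r-p}H^0(L)\otimes H^0(K)$, where $K$ is the canonical bundle. Hence
\begin{equation}\label{formulas}
\begin{aligned}
k_{p,1}&=z_p(L)-\tbinom{r+1}{p+1},\\
k_{p-1,2}&=z_{r-p}(K)+z_{r-p+1}(K\otimes L^{-1})-\tbinom{r+1}{p}h^1(L).
\end{aligned}
\end{equation}

We claim that if a line bundle $\cN$ on $\cX$ has $H^0(E,\cN|_E(-u))=0$, then
\begin{equation}\label{spec}
z_m(\cN|_{X_t})\le z_m(\cN|_C)\quad\text{for $t\ne0$ near $0$.}
\end{equation}
Work over the discrete valuation ring $R=\cO_{\Delta,0}$, with parameter $\tau$. A section of $\cN$ that vanishes on $C$ also vanishes on $E$, so it is divisible by $\tau$. Thus $H^0(\cN)/\tau H^0(\cN)$ injects into $H^0(\cN|_C)$. The same holds for $\cL$, because $v\ne u$. The map \eqref{kos} for $(\cL,\cN)$ is a map of finite free $R$-modules. Its kernel $Z$ is therefore a direct summand, and $Z/\tau Z$ injects into the kernel of \eqref{kos} on $C$. The rank of $Z$ is the left side of \eqref{spec}, which proves the claim.

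Formally at $u$, the surface $\cX$ is $\xi\eta=\tau^e$ for some $e\ge1$. So $eE$ and $eC$ are Cartier divisors, and each cuts out the reduced point $u$ on the other component. Their sum is the divisor of $\tau^e$, so $\cO(eE)|_E\cong\cO_E(-u)$. With $\omega=\omega_{\cX/\Delta}$ we get the following restrictions.
\[
\begin{array}{c|ccc}
\cN&\cN|_{X_t}&\cN|_C&\cN|_E\\ \hline
\cL&L_t&L'&\cO_E(v)\\
\omega(eE)&K_{X_t}&K_C(2u)&\cO_E\\
\omega\otimes\cL^{-1}&K_{X_t}\otimes L_t^{-1}&K_C\otimes L'^{-1}(u)&\cO_E(u-v)
\end{array}
\]
The claim applies to each row. Since $u$ is not a base point of $L'$, the bundles $K_C\otimes L'^{-1}(u)$ and $K_C\otimes L'^{-1}$ have the same sections, hence the same $z_m$. Also $h^1(L_t)=h^1(L')$ by Riemann--Roch. Now \eqref{formulas} gives
\begin{align*}
k_{p,1}(X_t,L_t)&\le k_{p,1}(C,L'),\\
k_{p-1,2}(X_t,L_t)&\le k_{p-1,2}(C,L')+z_{r-p}(K_C(2u))-z_{r-p}(K_C),
\end{align*}
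and both statements follow.
\end{proof}

The twist in the second row gives the $C$-aspect of the limit canonical series of Eisenbud and Harris \cite{EH}. For $e=1$ it occurs in \cite[Section 4]{W1}, inside the computation of the obstruction classes.

\end{document}
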